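\documentclass[a4paper,reqno,oneside,11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mv}{m_{\mathrm v}}
\newcommand{\me}{m_{\mathrm e}}

\begin{document}

\title{$H$-factors in randomly perturbed graphs: the first boundary case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be any $h$-vertex graph whose edges do not all share a vertex. We
determine how large $p$ has to be so that, for every $n$-vertex graph $G$ of
minimum degree at least $n/h$, the union of $G$ and the binomial random graph
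$G(n,p)$ asymptotically almost surely has an $H$-factor. This is the smallest
minimum degree at which the theorem of Balogh, Treglown, and Wagner can fail to
be optimal, and the threshold was previously known for cycles and cliques.

The answer is governed by two densities of $H$, one discounting a vertex and one
discounting an edge. When the second is larger, as it is for every connected
vertex-transitive graph of degree at least three, we obtain the threshold up to
a constant factor. Otherwise we obtain it up to a factor of $\log n$. The same
probability gives $\min\{\delta(G),\lfloor n/h\rfloor\}$ disjoint copies of $H$
for an arbitrary graph $G$. As a consequence of the proof, we settle the
boundary case $\alpha=1/\ell$ for factors of oriented $\ell$-cycles in randomly
perturbed digraphs.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $H$ be a graph on $h$ vertices. An \emph{$H$-factor} in an $n$-vertex graph
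is a collection of $\lfloor n/h\rfloor$ vertex-disjoint copies of $H$. Once some
component of $H$ has at least three vertices, recognising the graphs that have
one is NP-complete~\cite{KH}, and so one looks for sufficient conditions. We
recall the classical results for random graphs and for graphs of large minimum
degree, and then turn to a model that contains both.

In the binomial random graph $G(n,p)$ the relevant parameter is the
\emph{$1$-density}
\[
 m_1(H)=\max\Big\{\frac{e(J)}{v(J)-1}\colon J\subseteq H,\ v(J)\ge2\Big\}.
\]
Johansson, Kahn, and Vu~\cite{JKV} showed that the threshold for an $H$-factor
is $n^{-1/m_1(H)+o(1)}$. On the deterministic side, the minimum degree that
forces an $H$-factor was found by Hajnal and Szemer\'edi~\cite{HS} for cliques
and, up to an additive constant, by K\"uhn and Osthus~\cite{KO} for all~$H$.

The \emph{randomly perturbed graph} $G\cup G(n,p)$ of Bohman, Frieze, and
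Martin~\cite{BFM} consists of a given $n$-vertex graph $G$ together with a
random graph on $V(G)$. We say that an event holds \emph{asymptotically almost
surely} (a.a.s.) if its probability is $1-o(1)$ as $n\to\infty$. A function
$\hat p=\hat p(n,\alpha,H)$ is a \emph{perturbed threshold} for $H$-factors if
\begin{enumerate}[label=(\roman*)]
\item for $p=\omega(\hat p)$ and all graphs $G$ with $\delta(G)\ge\alpha n$,
a.a.s.\ $G\cup G(n,p)$ has an $H$-factor, and
\item for $p=o(\hat p)$ there are graphs $G$ with $\delta(G)\ge\alpha n$ such
that a.a.s.\ it has none.
\end{enumerate}

Balogh, Treglown, and Wagner~\cite{BTW} proved that $p\ge Cn^{-1/m_1(H)}$
suffices for every $\alpha>0$, where $C=C(\alpha,H)$. This is optimal for
$\alpha<1/h$, since for $G=K_{\alpha n,(1-\alpha)n}$ linearly many copies of $H$
must then avoid the smaller class. They raised the problem of what happens for
larger $\alpha$. For cliques, Han, Morris, and Treglown~\cite{HMT} found the
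threshold whenever $\alpha$ is not a multiple of $1/h$.

The boundary values of $\alpha$ behave differently from their neighbours, and
they have been studied one family at a time. B\"ottcher, Parczyk, Sgueglia, and
Skokan proved that $\hat p(n,1/\ell,C_\ell)=\log n/n$, first for
triangles~\cite{BPSS1} and then for all cycles~\cite{BPSS2}. For larger cliques
a logarithmic correction is not enough, as was observed in~\cite{BPSS1}. A new
exponent appears, and it was determined in work of Antoniuk, Kam\v{c}ev, and
Reiher~\cite{AKR} and of these authors with Tukara~\cite{AKRT}.

In this paper we treat the first boundary value $\alpha=1/h$ for general $H$. We
assume throughout that \emph{no vertex of $H$ meets all its edges}. This
excludes only stars, possibly with isolated vertices added, and it implies
$h\ge3$. Define
\[
 \mv=\min_{u\in V(H)}m_1(H-u)\qquad\text{and}\qquad
 \me=\max\Big\{\frac{e(J)-1}{v(J)-1}\colon J\subseteq H,\ v(J)\ge2\Big\}.
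\]
Our assumption on $H$ says precisely that $\mv\ge1$.

\begin{theorem}\label{thm:factor}
For every such $H$ there is $C>0$ such that, for every $n$-vertex graph $G$ with
$\delta(G)\ge\lfloor n/h\rfloor$, a.a.s.\ $G\cup G(n,p)$ has an $H$-factor
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:a} if $\me>\mv$ and $p\ge Cn^{-1/\me}$, and
\item\label{it:b} if $\me\le\mv$ and $p\ge Cn^{-1/\mv}\log n$.
\end{enumerate}
\end{theorem}

Part~\ref{it:a} is optimal up to the value of $C$. The construction is the one
known for cliques~\cite{BPSS1,AKR}. Suppose that $\me>\mv$ and
$p=o(n^{-1/\me})$. As $\me>1$, we can choose $q=o(n^{-1/\me})$ with $q\ge p$ and
$nq\ge\log^2n$. Let $m=\lfloor nq/4\rfloor$, and let $G$ be the complete
bipartite graph with classes $A$ and $B$, where $|A|=\lceil n/h\rceil-m$,
together with a random graph of edge probability $q$ on $B$. By Chernoff's
inequality a.a.s.\ $\delta(G[B])\ge m$, and then $\delta(G)\ge n/h$. Let
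$J\subseteq H$ attain the maximum in the definition of $\me$. The expected
number of copies of $J$ in $(G\cup G(n,p))[B]$ is at most
\[
 n^{v(J)}(2q)^{e(J)}=2^{e(J)}\,nq\,(nq^{\me})^{v(J)-1}=o(m).
\]
By Markov's inequality and averaging, we can fix an outcome $G$ with
$\delta(G)\ge n/h$ for which a.a.s.\ there are fewer than $m-1$ such copies. But
an $H$-factor has at least $m-1$ copies of $H$ inside $B$. Therefore
\[
 \hat p(n,1/h,H)=n^{-1/\me}\qquad\text{whenever }\me>\mv.
\]

Part~\ref{it:b} is optimal up to the logarithm. Let $p=o(n^{-1/\mv})$ and let
$G$ be complete bipartite with smaller class $A$ of size $\lceil n/h\rceil$. In
an $H$-factor at least $n/(3h)$ copies have at most one vertex in $A$. Each of
them contains a copy of some $H-u$ made of random edges, and hence a copy in
$G(n,p)$ of some $J\subseteq H$ with $v(J)\ge2$ and $e(J)\ge\mv(v(J)-1)$. The
expected number of copies of such a $J$ is at most
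$n(np^{\mv})^{v(J)-1}=o(n)$, so a.a.s.\ there is no $H$-factor. The logarithm
cannot be removed for all $H$, since cycles need it~\cite{BPSS2}.

Many familiar graphs fall under~\ref{it:a}. For example, if $H$ is $r$-regular
and $r$-edge-connected, then every non-empty proper subset $S$ of $V(H)$ spans
at most $r(|S|-1)/2$ edges. For $r\ge3$ this gives
$\mv=r/2<(rh-2)/(2h-2)=\me$. This class contains all connected
vertex-transitive graphs of degree at least three, and in particular the cliques
$K_h$ with $h\ge4$. Table~\ref{tab} lists some examples.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|cc|cc|}
\hline
$H$ & $\mv$ & $\me$ & $0<\alpha<1/h$ & $\alpha=1/h$\\
\hline
$C_\ell$ & $1$ & $1$ & $n^{-(\ell-1)/\ell}$ & $n^{-1}\log n$\\
$K_{a,b}$, $2\le a\le b$, $b\ge3$ & $\frac{(a-1)b}{a+b-2}$ &
$\frac{ab-1}{a+b-1}$ & $n^{-(a+b-1)/(ab)}$ & $n^{-(a+b-1)/(ab-1)}$\\
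wheel with $\ell\ge4$ spokes & $\frac{\ell}{\ell-1}$ & $\frac{2\ell-1}{\ell}$ &
$n^{-1/2}$ & $n^{-\ell/(2\ell-1)}$\\
$r$-regular, $r$-edge-conn., $r\ge3$ & $\frac r2$ & $\frac{rh-2}{2h-2}$ &
$n^{-(2h-2)/(rh)}$ & $n^{-(2h-2)/(rh-2)}$\\
\hline
\end{tabular}
\medskip
\caption{The two densities and the threshold $\hat p(n,\alpha,H)$. The column
$\alpha<1/h$ is from~\cite{BTW}, and the last entry of the first row is
from~\cite{BPSS2}.}
\label{tab}
\end{table}

The same probability handles every smaller minimum degree, if we ask for
correspondingly fewer copies. We write
\[
 p^*=p^*(n)=\begin{cases}n^{-1/\me}&\text{if }\me>\mv,\\
 n^{-1/\mv}\log n&\text{if }\me\le\mv.\end{cases}
\]
We can also control which edges are taken from $G$. Fix a vertex $z$ of $H$ and
a set $L_0\subseteq N_H(z)$ such that the graph $H_0$, obtained from $H$ by
deleting the edges between $z$ and $L_0$, satisfies $m_1(H_0)\le\mv$. For
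instance, we may take any $z$ with $m_1(H-z)=\mv$ and $L_0=N_H(z)$. A copy of
$H$ in $G\cup G(n,p)$ is \emph{good} if it is given by an embedding that maps
$H_0$ into $G(n,p)$.

\begin{theorem}\label{thm:main}
There is $C=C(H)>0$ such that, for every $n$-vertex graph $G$ and $p\ge Cp^*$,
a.a.s.\ $G\cup G(n,p)$ contains $\min\{\delta(G),\lfloor n/h\rfloor\}$
vertex-disjoint good copies of $H$.
\end{theorem}

This contains Theorem~\ref{thm:factor}, and it also has a consequence for
digraphs. Let $D(n,p)$ contain each of the $n(n-1)$ possible arcs independently
with probability $p$. Chen, Lu, Miao, Wang, and Zhou~\cite{CLMWZ} recently
studied factors of an oriented $\ell$-cycle in $D\cup D(n,p)$, where $D$ has
minimum semidegree at least $\alpha n$. They showed that $p\ge C/n$ suffices for
$\alpha>1/\ell$, whereas $p=\Omega(n^{-(\ell-1)/\ell})$ is necessary for
$\alpha<1/\ell$. We obtain the case in between.

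\begin{corollary}\label{cor:digraph}
For $\ell\ge3$ there is $C>0$ with the following property. Let $\vec C$ be any
orientation of $C_\ell$, and let $D$ be an $n$-vertex digraph whose underlying
graph has minimum degree $\delta$. If $p\ge C\log n/n$, then a.a.s.\
$D\cup D(n,p)$ contains $\min\{\delta,\lfloor n/\ell\rfloor\}$ vertex-disjoint
copies of $\vec C$. In particular, for $\ell\mid n$, the perturbed threshold for
a $\vec C$-factor at minimum semidegree $n/\ell$ is $\log n/n$.
\end{corollary}

\begin{proof}
Let $D^*(n,p)$ arise from $G(n,p)$ by replacing each edge with two opposite
arcs. For any family of oriented graphs, $D\cup D(n,p)$ is at least as likely to
contain a member of the family as $D\cup D^*(n,p)$ is. This is McDiarmid's
coupling~\cite{McD}, in the form given by Montgomery~\cite{Mon}; see
also~\cite[Lemma~1.5]{CLMWZ}. Apply Theorem~\ref{thm:main} to the underlying
graph of $D$, with $H=C_\ell$ and $|L_0|=1$, so that $H_0$ is a path. A good
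copy gives a bidirected path on $\ell$ vertices and an arc between its ends, and
this contains $\vec C$.

For the lower bound let $D$ be the bidirected $K_{n/\ell,\,n-n/\ell}$. The
underlying graph of $D(n,p)$ has edge probability at most $2p$. It is shown
in~\cite[Section~1]{BPSS2} that $K_{n/\ell,\,n-n/\ell}\cup G(n,2p)$ a.a.s.\ has
no $C_\ell$-factor when $2p\le\frac12\log n/n$.
\end{proof}

As in~\cite{BPSS1,BPSS2}, we divide the proof of Theorem~\ref{thm:main} into a
stability, an extremal, and a sublinear part. Both constructions above have a
sparse set of about $(1-1/h)n$ vertices, and we distinguish graphs according to
whether they have such a set.

\begin{definition}
An $n$-vertex graph is \emph{$\beta$-extremal} if it has a set of at least
$(1-1/h-\beta)n$ vertices that spans at most $\beta n^2$ edges.
\end{definition}

\begin{theorem}[Stability Theorem]\label{thm:stability}
For $0<\beta<1$ there are $\gamma,C>0$ such that the following holds. If $G$ is
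an $n$-vertex graph with $\delta(G)\ge(1/h-\gamma)n$ that is not
$\beta$-extremal and $p\ge Cp^*$, then a.a.s.\ $G\cup G(n,p)$ has an $H$-factor
of good copies.
\end{theorem}

\begin{theorem}[Extremal Theorem]\label{thm:extremal}
There are $\beta,C>0$ such that the following holds. If $G$ is a
$\beta$-extremal $n$-vertex graph with $\delta(G)\ge\lfloor n/h\rfloor$ and
$p\ge Cp^*$, then a.a.s.\ $G\cup G(n,p)$ has an $H$-factor of good copies.
\end{theorem}

When the sparse set has $m$ vertices too many, we need $m$ copies of $H$ inside
it. All we know is that it induces a graph of minimum degree at least $m$. The
next theorem deals with this situation, and it is the step that needs the full
strength of the condition $p\ge Cn^{-1/\me}$.

\begin{theorem}[Sublinear Theorem]\label{thm:sublinear}
There are $\xi,C>0$ such that the following holds. If $m\le\xi n$, if $G$ is an
$n$-vertex graph with $\delta(G)\ge m$, and if $p\ge Cp^*$, then a.a.s.\
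$G\cup G(n,p)$ contains $m$ vertex-disjoint good copies of $H$.
\end{theorem}

We leave two questions open. We do not determine the correct power of the
logarithm when $\me\le\mv$, and we do not treat the boundary values of $\alpha$
beyond $1/h$.

Theorem~\ref{thm:main} follows from Theorems~\ref{thm:stability}
and~\ref{thm:extremal}. This is immediate if $\delta(G)\ge\lfloor n/h\rfloor$.
Otherwise consider $\delta(G)+s-\lfloor(n+s)/h\rfloor$ as a function of $s$. It
is negative at $s=0$, positive at $s=n$, and grows in steps of at most one, so
it vanishes for some $s\le n$. Add $s$ new vertices to $G$ and join each of them
to all other vertices. The perturbation of the enlarged graph a.a.s.\ has
$\delta(G)+s$ disjoint good copies of $H$, and at least $\delta(G)$ of them
avoid the new vertices. Here and below we use that $p^*(n')\le2p^*(n)$ for
$n/2\le n'\le2n$.

In Section~\ref{sec:dense} we prove Theorems~\ref{thm:stability}
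and~\ref{thm:extremal}. In Section~\ref{sec:sublinear} we reduce
Theorem~\ref{thm:sublinear} to two propositions, which are proved in
Section~\ref{sec:props}. The last two sections do not depend on
Section~\ref{sec:dense}.

\section{Proofs of the Stability and Extremal Theorems}\label{sec:dense}

From now on $H$, $z$, $L_0$, and $H_0$ are fixed and $n$ is large. All
asymptotic estimates are uniform in $G$. We have $p^*\ge n^{-1/\mv}\log n$ and
$np^*\ge\log n$. We expose the random edges in up to three rounds, using that
$G(n,p)$ can be coupled to contain three independent copies of $G(n,p/3)$.

Most copies of $H$ will have $z$ at the centre of a star of $G$ and all other
vertices at its leaves. To find them we use the following theorem of Frankston,
Kahn, Narayanan, and Park~\cite{FKNP}, in the form used in~\cite{PSSS}.

\begin{theorem}\label{thm:fknp}
There is an absolute constant $K_0$ with the following property. Let $E$ be a
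random subset of a finite set $X$ with $\PP[T\subseteq E]\le q^{|T|}$ for all
$T\subseteq X$. Keep each element of $X$ independently with probability
$p\ge K_0q\log|X|$. Then, with probability tending to one as $|X|\to\infty$, the
set of kept elements contains a member of the support of $E$.
\end{theorem}

A \emph{star system} on $W\subseteq V(G)$ is a family $(\varphi_x)_{x\in W}$ of
injections $V(H)\to V(G)$ with disjoint images, such that $\varphi_x(z)=x$ and
$\varphi_x(u)\in N_G(x)$ for all $u\ne z$. A random star system is
\emph{$D$-spread} if, for any $s$ distinct pairs $(x_i,u_i)$ with $u_i\ne z$ and
any vertices $y_i$,
\[
 \PP[\varphi_{x_i}(u_i)=y_i\text{ for }i=1,\dots,s]\le(D/n)^s.
\]
This holds, for example, if the values $\varphi_x(u)$ are chosen one at a time,
each uniformly from a set of size at least $n/D$ that may depend on the earlier
choices. The next lemma is the passage from vertex spread to edge spread
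from~\cite{PSSS,KMP}.

\begin{lemma}\label{lem:spread}
For $D\ge1$ there is $K$ such that the following holds for $p\ge Kp^*$. Given a
$D$-spread random star system, a.a.s.\ some system in its support has
$\varphi_x(H_0)\subseteq G(n,p)$ for all $x\in W$. Its members are then disjoint
good copies of $H$.
\end{lemma}

\begin{proof}
Let $E$ be the union of the edge sets of the graphs $\varphi_x(H_0)$, and let
$T$ be a graph without isolated vertices. If $E(T)\subseteq E$, then each
component $J$ of $T$ lies in a single $\varphi_x(H_0)$. In particular
$e(J)\le\mv(v(J)-1)$. There are at most $h^{v(J)}$ choices for the preimages of
the vertices of $J$. If $J$ meets $W$, then $x$ is determined and $v(J)-1$
values of $\varphi_x$ are prescribed. Otherwise there are at most $n$ choices
for $x$, and $v(J)$ values are prescribed. Since $v(J)\le2e(J)$, we get
\[
 \PP[E(T)\subseteq E]\le\prod_J(hD)^{v(J)}n^{-(v(J)-1)}
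 \le\big((hD)^2n^{-1/\mv}\big)^{e(T)}.
\]
Now apply Theorem~\ref{thm:fknp}.
\end{proof}

We call a pair $(A,B)$ of disjoint vertex sets \emph{$\gamma$-dense} in $G$ if
each of its vertices is adjacent to at least a $\gamma$-proportion of the other
side, and $e(A',B')\ge\gamma|A'||B'|$ for all $A'\subseteq A$ and
$B'\subseteq B$ with $|A'|\ge\gamma|A|/(8h)$ and $|B'|\ge\gamma|B|/(8h)$. Both
proofs end with the following lemma. The random matchings in its proof are those
of Pham, Sah, Sawhney, and Simkin~\cite{PSSS}.

\begin{lemma}\label{lem:pair}
For $0<\gamma,c<1$ there is $K$ such that the following holds for $p\ge Kp^*$.
If $(A,B)$ is $\gamma$-dense in $G$, with $|A|\ge cn$ and $|B|=(h-1)|A|$, then
a.a.s.\ $A\cup B$ can be partitioned into good copies of $H$.
\end{lemma}

\begin{proof}
Let $N=|A|$ and $\sigma=\gamma/2$. By considering a random partition, we can
split $B$ into sets $B_u$ of size $N$, for $u\in V(H)\setminus\{z\}$, such that
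each $G[A,B_u]$ has minimum degree at least $\sigma N$. In this graph, any two
sets of size at least $\sigma N/4$ on opposite sides have density at least
$\sigma$.

Fix $u$ and a constant $r$ that is large in terms of $\sigma$. Let each vertex
of $G[A,B_u]$ choose $r$ neighbours independently and uniformly, and let
$\Gamma$ consist of the chosen edges. Suppose that $\Gamma$ has no perfect
matching. By Hall's theorem there are sets $X$ and $Y$ on opposite sides, with
$|X|=s\le(N+1)/2$ and $|Y|=s-1$, such that all choices made by $X$ lie in $Y$.
For a given side and a given $s\le\sigma N/2$, this has probability at most
\[
 \Big(\frac{eN}s\Big)^{2s}\Big(\frac s{\sigma N}\Big)^{rs}
 \le\big((e/\sigma)^2\,2^{2-r}\big)^s\le10^{-s}.
\]
If $s>\sigma N/2$, then at least $\sigma N/4$ vertices of $X$ have at least
$\sigma N/2$ neighbours outside $Y$. So the total probability of this case is at
most $2\cdot4^N(1-\sigma/2)^{r\sigma N/4}=o(1)$.

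Hence $\Gamma$ has a perfect matching with probability at least $1/2$. Condition
on this event and let $M_u$ be such a matching. Any $s\ge1$ disjoint edges lie
in $M_u$ with probability at most $2(2r/(\sigma N))^s$. Choose the matchings
$M_u$ independently, and let $\varphi_x(u)$ be the partner of $x\in A$ in $M_u$.
This is a $4r/(\sigma c)$-spread star system on $A$ that covers $A\cup B$, and
Lemma~\ref{lem:spread} applies.
\end{proof}

\subsection{Extremal Theorem}

Let $\beta$ be small in terms of $H$, and let $k=\lfloor n/h\rfloor$. Let $U$
satisfy $|U|\ge(1-1/h-\beta)n\ge n/2$ and $e(U)\le\beta n^2$, and let $U'$ be
its complement. Then $|U'|\le k+2\beta n$ and $e(U,U')\ge k|U|-2\beta n^2$. It
follows that $|U'|\ge k-4\beta n$ and that at most $4\beta n^2$ edges are
missing between $U$ and $U'$.

Let $A$ be the set of vertices with at least $n/(2h)$ neighbours in $U$, and let
$B=V(G)\setminus A$. Then $|A\cap U|\le4h\beta n$. Each vertex of
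$U'\setminus A$ has at least $n/3$ non-neighbours in $U$, so
$|U'\setminus A|\le12\beta n$. Hence $A$ and $U'$ differ in at most $8h\beta n$
vertices, and we have the following properties.
\begin{enumerate}[label=(\roman*)]
\item The number $m=\big||A|-k\big|$ is at most $10h\beta n$.
\item At most $10h\beta n^2$ edges are missing between $A$ and $B$.
\item Every vertex has at least $n/(3h)$ neighbours on the other side of
$(A,B)$.
\end{enumerate}

We first remove $j\le m$ disjoint good copies of $H$ so that exactly $k-j$
vertices of $A$ remain. If $|A|=k-m$, then $\delta(G[B])\ge m$, and
Theorem~\ref{thm:sublinear} a.a.s.\ gives $j=m$ copies inside $B$.

If $|A|=k+m$, write $m=(h-2)s+r$ with $0\le r<h-2$. Take a set $W\subseteq B$ of
size $s$. Build a random star system on $W$ by choosing each $\varphi_x(u)$
uniformly among the unused neighbours of $x$ in $A$. There are always at least
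$n/(4h)$ options, so Lemma~\ref{lem:spread} a.a.s.\ gives $s$ good copies with
$h-1$ vertices in $A$ each. In a second round, Proposition~\ref{prop:random}
a.a.s.\ gives $r$ further copies in the random graph, with exactly two vertices
in $A$ each. With $j=s+r$, the number of remaining vertices of $A$ is
$k+m-(h-1)s-2r=k-j$.

In both cases $(h-1)(k-j)+n-hk$ vertices of $B$ remain, and we discard $n-hk<h$
of them. Altogether we have removed at most $10h^2\beta n+h$ vertices. As
$\beta$ is small, (ii) and (iii) show that the remaining pair is
$1/(4h)$-dense. In a last round, Lemma~\ref{lem:pair} a.a.s.\ partitions it into
$k-j$ good copies of $H$. This proves Theorem~\ref{thm:extremal}.\qed

\subsection{Stability Theorem}

We cover almost all vertices by regular pairs in which the ratio of the two
sides is bounded away from $h-1$. The sizes of these pairs come from the
following variant of Hall's theorem. For a weighting $w$ of the edges of a
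graph, we write $w(x)$ for the total weight of the edges at $x$.

\begin{lemma}\label{lem:weights}
Let $Q<Q'$ be positive integers. Suppose that in a bipartite graph every set $I$
contained in one class satisfies $Q|I|\le Q'|N(I)|$. Then there are non-negative
integer edge weights with $Q\le w(x)\le Q'$ for all vertices $x$.
\end{lemma}

\begin{proof}
There are no isolated vertices. Among the weightings with $w(x)\ge Q$ for all
$x$, choose one that minimises $\sum_x\max\{w(x)-Q',0\}$. Suppose that
$w(x_0)>Q'$, and consider the paths from $x_0$ whose first, third, and all
further odd-numbered edges have positive weight. Let $S\ni x_0$ be the set of
ends of such paths of even length, and $I$ the set of ends of those of odd
length.

Alternately subtracting and adding one along such a path changes the total
weight only at its two ends. By minimality, $w(x)=Q$ on $I$ and $w(x)\ge Q'$ on
$S$. Moreover $N(I)\subseteq S$, and every edge of positive weight at $S$ ends
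in $I$. So $Q|I|\ge\sum_{x\in S}w(x)>Q'|N(I)|$, a contradiction.
\end{proof}

Given $\beta$, let $Q=\lceil4/\beta\rceil$, $Q'=(h-1)Q-1$, and
$\gamma=\beta/(10h)$, and let $\eps$ be small in terms of $\beta$ and $h$. The
degree form of the regularity lemma~\cite{KS} gives a partition
$V_0,V_1,\dots,V_t$ of $V(G)$ and a spanning subgraph $G'\subseteq G$ with the
following properties. The number $t$ is bounded in terms of $\eps$. We have
$|V_0|\le\eps n$, and the clusters $V_1,\dots,V_t$ have a common size $M$ and
are independent in $G'$. Every vertex has at most $(5\gamma+\eps)n$ edges of $G$
that are not in $G'$. Finally, each pair of clusters is $\eps$-regular in $G'$,
with density either zero or more than $5\gamma$. Let $R$ be the graph on the
clusters whose edges are the pairs of non-zero density. Then
$\delta(R)M\ge(1/h-7\gamma)n$.

We claim that $Q|I|\le Q'|N_R(I)|$ for all $I\subseteq V(R)$. Suppose that $I$
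violates this. The set $I_0=I\setminus N_R(I)$ is independent and
$N_R(I_0)\subseteq N_R(I)\setminus I$. As $Q<Q'$, the set $I_0$ violates the
inequality as well, and in particular it is not empty. Its clusters therefore
contain more than
\[
 (h-1-1/Q)(1/h-7\gamma)n\ge(1-1/h-\beta)n
\]
vertices. They span at most $(5\gamma+\eps)n^2\le\beta n^2$ edges of $G$, which
is impossible because $G$ is not $\beta$-extremal.

So Lemma~\ref{lem:weights} applies to the bipartite double cover of $R$, which
has two copies of each cluster. For each edge $f=xy$ of the double cover with
$w(f)>0$, choose subsets of the clusters of $x$ and $y$ of sizes
\[
 \Big\lfloor\frac{w(f)M}{2w(x)}\Big\rfloor\qquad\text{and}\qquad
 \Big\lfloor\frac{w(f)M}{2w(y)}\Big\rfloor.
\]
We call these subsets \emph{pieces}, and the two pieces of one edge
\emph{partners}. We can choose all pieces disjoint. Each cluster then contains
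at most $2Q'$ pieces, and these miss at most $2Q'$ of its vertices. Each piece
has size at least $M/(3Q')$, and the sizes of partners differ by a factor of at
most $h-1-1/Q+o(1)$.

By regularity, subsets of partners that have size at least $\eps M$ have density
at least $4\gamma$. So each piece has fewer than $\eps M$ vertices that are
adjacent to less than a $4\gamma$-proportion of its partner, and we remove all
such vertices. The set $W$ of vertices now lying in no piece has size at most
$4Q'\eps n$.

In the first round we cover $W$. Build a random star system on $W$ by choosing
each $\varphi_x(u)$ uniformly among the unused neighbours of $x$ in pieces from
which fewer than $\sqrt\eps M$ vertices have been used. The other pieces contain
at most $h|W|/\sqrt\eps\le4hQ'\sqrt\eps n$ vertices, so there are always at
least $n/(2h)$ options. By Lemma~\ref{lem:spread} we can a.a.s.\ cover $W$ by
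disjoint good copies of $H$ that use at most $\sqrt\eps M+1$ vertices of each
piece. We remove these copies.

In the second round we fix divisibility. Form a list in which each piece appears
as many times as the remainder of its current size modulo $h(h-2)$. The length
of this list is bounded and is congruent to $n$ modulo $h$. Strike out
$n-h\lfloor n/h\rfloor$ entries, discarding one vertex of the corresponding
piece each time, and divide the other entries into groups of $h$. For each entry
reserve its own subset of the piece, of size $\Omega(n)$. By
Proposition~\ref{prop:random}, a.a.s.\ each group has a copy of $H$ in the
random graph with one vertex in each of its reserved subsets. After removing
these copies, every piece has size divisible by $h(h-2)$.

Let $X$ and $Y$ be what is left of two partners. Each has lost at most
$2\sqrt\eps M$ vertices. So both have size at least $M/(4Q')$, their sizes
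differ by a factor of at most $h-1-1/(2Q)$, and each vertex is adjacent to at
least a $2\gamma$-proportion of the other set. The integers
\[
 a=\frac{(h-1)|Y|-|X|}{h(h-2)}\qquad\text{and}\qquad
 b=\frac{(h-1)|X|-|Y|}{h(h-2)}
\]
are at least $M/(8QQ'h^2)$, and they satisfy $|X|=a+(h-1)b$ and $|Y|=(h-1)a+b$.
Split $X=A_1\cup B_2$ and $Y=B_1\cup A_2$ at random with $|A_1|=a$ and
$|A_2|=b$. By Chernoff's inequality for the hypergeometric distribution, and
because $\eps$ is small, there is an outcome for which $(A_1,B_1)$ and
$(A_2,B_2)$ are both $\gamma$-dense.

In the third round we apply Lemma~\ref{lem:pair} to each of these boundedly many
pairs. A.a.s.\ this covers all vertices except the fewer than $h$ discarded
ones, which proves Theorem~\ref{thm:stability}.\qed

\section{Proof of the Sublinear Theorem}\label{sec:sublinear}

Let $c_0=\frac12(h+1)^{-h}$. When $m$ is small, the random graph alone provides
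enough copies. This is a version of~\cite[Theorem~3.29]{JLR}.

\begin{proposition}\label{prop:random}
Let $0<c<1$ and $p\ge p^*$, and let $U_u$, for $u\in V(H)$, be disjoint sets of
at least $cn$ vertices. Then a.a.s.\ $G(n,p)$ contains at least $c_0c^hnp$
vertex-disjoint copies of $H$ in which each $u$ is mapped into $U_u$.
\end{proposition}

For larger $m$ we need edges of $G$.

\begin{proposition}\label{prop:stars}
There are $\eta,K>0$ such that the following holds. Let $G$ be an $n$-vertex
graph with $\delta(G)\ge m\ge np^*$ and $\Delta(G)\le\eta n$. If $p\ge Kp^*$,
then a.a.s.\ $G\cup G(n,p)$ contains $m$ vertex-disjoint good copies of $H$.
\end{proposition}

To deduce Theorem~\ref{thm:sublinear}, we set the vertices of large degree aside
and cover them last, as in~\cite{BPSS1,BPSS2}. Let $\xi=\eta/(8h)$, where we may
assume $\eta<1$. If $G$ has at least $m$ vertices of degree at least $\eta n/2$,
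let $W$ consist of $m$ of them. Otherwise let $W$ consist of all of them. Put
$m'=m-|W|$.

If $m'>0$, then $G-W$ has $n'\ge n/2$ vertices, minimum degree at least $m'$,
and maximum degree at most $\eta n'$. In a first round we a.a.s.\ find $m'$
disjoint good copies of $H$ avoiding $W$. For $m'\le n'p^*(n')$ this follows
from Proposition~\ref{prop:random} with $c=1/(2h)$, provided $C$ is large, and
otherwise it follows from Proposition~\ref{prop:stars}.

Now build a random star system on $W$ by choosing each $\varphi_x(u)$ uniformly
among the neighbours of $x$ that are neither in $W$ nor already used. There are
always at least $\eta n/2-hm\ge\eta n/4$ options. In a second round,
Lemma~\ref{lem:spread} a.a.s.\ gives the remaining $|W|$ copies. (That lemma is
the only result of Section~\ref{sec:dense} needed here, and it rests on
Theorem~\ref{thm:fknp} alone.) This proves Theorem~\ref{thm:sublinear}.\qed

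\smallskip

Let us explain the difficulty in Proposition~\ref{prop:stars}. Each copy of $H$
will take a star centred at $z$ from $G$ and its other edges from $G(n,p)$. The
star has to be large enough that the rest of $H$ is sparse. But it must not be
too large. If $G$ is a disjoint union of copies of $K_{m,m}$, then the leaves of
a star are confined to a set of size $m$, and random subgraphs with many
vertices in such a set are rare. We show that an inclusion-minimal star
satisfying the first requirement always satisfies the second. This is a
consequence of supermodularity (Claim~\ref{claim:star}). A second-moment
estimate then gives the copies without the loss of a logarithm.

\section{Proof of Propositions~\ref{prop:random} and~\ref{prop:stars}}
\label{sec:props}

Both proofs use the following weighted form of the usual argument for disjoint
copies in $G(n,p)$, for which see~\cite[Section~3.5]{JLR}. Given a probability
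distribution $\mu$ on injections $\varphi\colon V(H)\to[n]$ and a set
$S\subseteq V(H)$, let $\pi(S)$ be the largest probability with which $\varphi$
restricts to any one given map on $S$.

\begin{lemma}\label{lem:packing}
Let $H'$ be a spanning subgraph of $H$, and suppose that
\[
 \pi(S)\,p^{-e_{H'}(S)}\le1/\Lambda\qquad
 \text{for all non-empty }S\subseteq V(H).
\]
Then, with probability at least $1-h^2/(c_0\Lambda)$, the support of $\mu$
contains at least $c_0\Lambda$ injections with disjoint images that map $H'$
into $G(n,p)$.
\end{lemma}

\begin{proof}
Call $\varphi$ in the support of $\mu$ \emph{present} if
$\varphi(H')\subseteq G(n,p)$, and let $\nu$ be the largest number of present
injections with disjoint images. Let $w_\varphi=\mu(\varphi)p^{-e(H')}$ if
$\varphi$ is present and $w_\varphi=0$ otherwise. Put
\[
 X=\sum_\varphi w_\varphi\qquad\text{and}\qquad
 Y=\sum_{\varphi,\psi}w_\varphi w_\psi,
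\]
where the second sum is over the ordered pairs with intersecting images,
including those with $\varphi=\psi$. Clearly $\EE X=1$.

To bound $\EE Y$, fix $\varphi$. Classify $\psi$ by the set $S\neq\emptyset$ of
vertices that it maps into the image of $\varphi$, and by its restriction to
$S$. There are at most $(h+1)^h$ classes, each of measure at most $\pi(S)$. The
graphs $\varphi(H')$ and $\psi(H')$ share at most $e_{H'}(S)$ edges. Hence
$\EE Y\le(h+1)^h/\Lambda$.

The theorem of Motzkin and Straus~\cite{MS} states that a graph with adjacency
matrix $A$ and independence number $\nu$ satisfies
$(\sum_i w_i)^2\le\nu\,w^{\mathsf T}(A+I)w$ for all non-negative vectors $w$.
Applied to the intersection graph of the present injections, it gives
$X^2\le\nu Y$. By the Cauchy--Schwarz inequality
$1=(\EE X)^2\le\EE\nu\cdot\EE Y$, and so $\EE\nu\ge2c_0\Lambda$.

Let $\nu_f$ be the value of $\nu$ after the pair $f$ is deleted from the random
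graph. Then $0\le\nu-\nu_f\le1$, and $\nu_f\ne\nu$ for at most $e(H')\nu$ pairs
$f$. The Efron--Stein inequality~\cite[Section~3.1]{BLM} gives
\[
 \operatorname{Var}\nu\le\sum_f\EE(\nu-\nu_f)^2\le\tfrac12h^2\,\EE\nu.
\]
By Chebyshev's inequality,
$\PP[\nu\le\EE\nu/2]\le2h^2/\EE\nu\le h^2/(c_0\Lambda)$.
\end{proof}

Let $d=\max\{\mv,\me\}\ge1$ and $p_0=n^{-1/d}\le p^*$. By the definition of
$\me$,
\begin{equation}\label{eq:near}
 e_H(S)\le d(|S|-1)+1\qquad\text{for all non-empty }S\subseteq V(H).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:random}]
Choose each $\varphi(u)\in U_u$ independently and uniformly, so that
$\pi(S)\le c^{-h}n^{-|S|}$. If $e_H(S)\ge1$, then~\eqref{eq:near} gives
$n^{|S|-1}p^{e_H(S)-1}\ge1$. Hence $\pi(S)p^{-e_H(S)}\le c^{-h}/(np)$, and this
bound also holds if $e_H(S)=0$. Apply Lemma~\ref{lem:packing} with $H'=H$ and
$\Lambda=c^hnp$, which tends to infinity.
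\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stars}]
Let $\eta=c_0/4$ and $K=2^{h+1}/c_0$. Put $q=m/n$. Then $p_0\le q\le\eta$ and
$m\ge\log n$.

Choose an inclusion-minimal set $L\subseteq L_0$ such that the graph $H'$,
obtained from $H$ by deleting the edges between $z$ and $L$, has $m_1(H')\le d$.
Such a set exists because $m_1(H_0)\le\mv\le d$. For non-empty
$S\subseteq V(H)$ let
\[
 g(S)=e_{H'}(S)-d(|S|-1).
\]
Then $g(S)\le0$. If $z\in S$, then $e_H(S)=e_{H'}(S)+|S\cap L|$,
and~\eqref{eq:near} gives
\begin{equation}\label{eq:withz}
 g(S)\le1-|S\cap L|.
\end{equation}
The minimality of $L$ yields nearly the same bound for sets that avoid $z$.

\begin{claim}\label{claim:star}
If $z\notin S$ and $S\cap L\ne\emptyset$, then $g(S)<2-|S\cap L|$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:star}]
Let $u\in S\cap L$. By minimality, $m_1(H'+zu)>d$. So some set $T$ containing
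$z$ and $u$ has $g(T)>-1$. The set $S\cap T$ contains $u$, and hence
$g(S\cap T)\le0$. Since $e_{H'}$ is supermodular,
\[
 g(S\cup T)\ge g(S)+g(T)-g(S\cap T)>g(S)-1.
\]
On the other hand, $z\in S\cup T$, and so~\eqref{eq:withz} gives
$g(S\cup T)\le1-|S\cap L|$.
\end{proof}

Next we define a distribution on stars of $G$. For each vertex $y$ fix a set
$\Gamma(y)$ of $m$ neighbours, and let $I(x)=\{y\colon x\in\Gamma(y)\}$. Then
$I(x)\subseteq N_G(x)$ and $\sum_x|I(x)|=nm$. The vertices $x$ with
$|I(x)|\ge m/2$ contribute at least $nm/2$ to this sum. Choose $\varphi(z)$
among these vertices, with probability proportional to $|I(x)|$. Thus
\[
 \PP[\varphi(z)=x]\le\frac{2|I(x)|}{nm}\le\frac{2\eta}m.
\]
Given $\varphi(z)=x$, map the vertices of $L$ to uniform elements of $I(x)$ and
all other vertices of $H$ to uniform elements of $V(G)$, all independently. The
map $\varphi$ is injective with probability $1-O(1/m)\ge1/2$. Let $\mu$ be its
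distribution conditioned on being injective. The conditioning at most doubles
any probability.

Every $\varphi$ in the support of $\mu$ maps the edges between $z$ and $L$ into
$G$. As $H_0\subseteq H'$, it gives a good copy of $H$ whenever it maps $H'$
into $G(n,p)$. By Lemma~\ref{lem:packing} with $\Lambda=m/c_0$, it therefore
suffices to prove that
\begin{equation}\label{eq:goal}
 \pi(S)\,p^{-e_{H'}(S)}\le c_0/m\qquad\text{for all non-empty }S\subseteq V(H).
\end{equation}
Let $s=|S|$ and $j=|S\cap L|$. Since $p\ge Kp_0$ and $n^{-1}=p_0^d$, we have
\begin{equation}\label{eq:basic}
 n^{-(s-1)}p^{-e_{H'}(S)}\le K^{-e_{H'}(S)}p_0^{-g(S)}\le1.
\end{equation}
We distinguish three cases.

\emph{Case 1: $j=0$.} If $z\in S$, then $\pi(S)\le(4\eta/m)n^{-(s-1)}$. If
$z\notin S$, then $\pi(S)\le2n^{-s}$, and the same bound holds because
$m\le\eta n$. Now~\eqref{eq:goal} follows from~\eqref{eq:basic}.

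\emph{Case 2: $j\ge1$ and $z\in S$.} Here
\[
 \pi(S)\le2\cdot\frac2{nm}\Big(\frac2m\Big)^{j-1}n^{-(s-1-j)}
 =\frac{2^{j+1}}m\,q^{1-j}\,n^{-(s-1)}.
\]
By~\eqref{eq:basic} and $q\ge p_0$, the left-hand side of~\eqref{eq:goal} is at
most
\[
 \frac{2^{h+1}}m\,K^{-e_{H'}(S)}\,p_0^{\,1-j-g(S)}.
\]
The exponent of $p_0$ is non-negative by~\eqref{eq:withz}. So if
$e_{H'}(S)\ge1$, then~\eqref{eq:goal} holds by the choice of $K$. If
$e_{H'}(S)=0$, then $g(S)=-d(s-1)\le-j$. The exponent of $p_0$ is then at least
one, and the bound is $o(1/m)$.

\emph{Case 3: $j\ge1$ and $z\notin S$.} If the image $y$ of one vertex of
$S\cap L$ is prescribed, then $\varphi(z)$ must be one of the $m$ vertices of
$\Gamma(y)$. Summing over these, we get
\[
 \pi(S)\le2\cdot m\cdot\frac2{nm}\Big(\frac2m\Big)^{j-1}n^{-(s-j)}
 =\frac{2^{j+1}}m\,q^{2-j}\,n^{-(s-1)}.
\]
For $j=1$, \eqref{eq:goal} follows from~\eqref{eq:basic} and $4q\le c_0$. For
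$j\ge2$, we use~\eqref{eq:basic} and $q\ge p_0$ to bound the left-hand side
of~\eqref{eq:goal} by
\[
 \frac{2^{h+1}}m\,p_0^{\,2-j-g(S)}.
\]
By Claim~\ref{claim:star} the exponent is a positive constant, so this is
$o(1/m)$.

This proves~\eqref{eq:goal}. Lemma~\ref{lem:packing} now gives $m$ disjoint good
copies of $H$ with probability at least $1-h^2/m=1-o(1)$.
\end{proof}

\end{document}
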